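\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Ptwo}{\mathscr{P}_2(\Rd)}
\newcommand{\ee}{\varepsilon}
\newcommand{\rrho}{\bm{\rho}}
\newcommand{\eeta}{\bm{\eta}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Degenerate cross-diffusion systems: an elementary proof]{An elementary existence proof for degenerate cross-diffusion systems with nonlocal interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Di Francesco, Esposito and Fagioli on global weak solutions to two-species systems on $\Rd$ with degenerate cross-diffusion and nonlocal interaction. The solution is obtained, in a single limit, from a finite system of ordinary differential equations on which the formal energy and entropy computations are rigorous. No optimal transport, parabolic theory or abstract compactness theorem is used. The proof also shows that the growth condition on the diffusion and the symmetry of the self-interaction potentials are not needed.
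\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem on $\Rd$, $d\ge1$, for the system
\begin{equation}\label{sys}
\partial_t\rho_i=\dive\big(\rho_i\nabla A_{\rho_i}(\rrho)+\rho_i\,b_i[\rrho]\big),\qquad i=1,2,
\end{equation}
where $\rrho=(\rho_1,\rho_2)$ is a pair of probability densities and
\[
b_1[\rrho]=\nabla H_1*\rho_1+\nabla K_1*\rho_2,\qquad
b_2[\rrho]=\nabla H_2*\rho_2+\nabla K_2*\rho_1 .
\]
The function $A$ describes local repulsion in a population made of two species. The potentials $H_i$ and $K_i$ describe long-range forces within a species and between species. Cell sorting, crowd motion and opinion dynamics all lead to such equations; see \cite{DEF,CFS} for the modelling literature.

The diffusion matrix $(\rho_iA_{\rho_i\rho_j})$ degenerates at vacuum, and its symmetric part may be indefinite. If $K_1$ and $K_2$ are unrelated, the system is in general not a gradient flow either. The structure that remains is a pair of formal identities, for the energy and for the entropy:
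\begin{align}
\frac{d}{dt}\int A(\rrho)&=-\sum_i\int\rho_i\,(\nabla A_{\rho_i}+b_i)\cdot\nabla A_{\rho_i},\label{formal1}\\
\frac{d}{dt}\sum_i\int\rho_i\log\rho_i&=-\sum_{i,j}\int A_{\rho_i\rho_j}\nabla\rho_i\cdot\nabla\rho_j+\sum_i\int\rho_i\dive b_i .\label{formal2}
\end{align}

Di Francesco, Esposito and Fagioli \cite[Theorem 3.1]{DEF} proved that \eqref{sys} has global weak solutions when $D^2A$ is coercive and the Laplacians of the potentials are bounded above, so that \eqref{formal2} controls gradients. Earlier results concerned a quadratic $A$ without interactions \cite{LM}, or diagonal diffusion \cite{CL}. The proof in \cite{DEF} uses a semi-implicit version of the Wasserstein scheme of \cite{JKO}. It recovers \eqref{formal2} by flow interchange \cite{MMS}, obtains compactness from the theorem of Rossi and Savar\'e \cite{RS}, improves the convergence by interpolation, and derives the equation from a second order expansion of the energy under push-forwards.

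We know of no other proof of the theorem in its full generality. The recent review \cite{DJ} also proceeds by optimal transport, for quadratic $A$. Particular classes of such systems have been treated by nonlocal approximation \cite{BE} and, for small cross-diffusion, by a fixed point argument \cite{ABFS}. The work closest to ours in method is that of Carrillo, Filbet and Schmidtchen \cite{CFS}. They obtain weak solutions from a semi-discrete upwind finite volume scheme and a discrete form of \eqref{formal2}, for a quadratic $A$ on a bounded interval, with $C^2_b$ potentials and bounded data.

\medskip
We too discretise in space only. The resulting proof is simpler than that of \cite{DEF} in three ways.
\begin{enumerate}
\item The approximate problem is a finite-dimensional ODE. Each of \eqref{formal1} and \eqref{formal2} follows from it by inserting one test function. This replaces all the optimal transport.
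\item The interactions are treated as a drift with linear growth and divergence bounded above. Interaction energies never appear, and $H_i$ and $K_i$ need not be distinguished.
\item By \eqref{formal1}, the diffusive flux is $\sqrt{\rho_i}$ times a field bounded in $L^2$. Its limit therefore has to be identified only where $\rho_i>0$, and there Egorov's theorem suffices. No derivative of $A$ is ever estimated from above, and strong convergence is needed only in $L^1$.
\end{enumerate}
Beyond basic real analysis, we use the Cauchy--Lipschitz and Arzel\`a--Ascoli theorems, Gronwall's lemma, and one Gagliardo--Nirenberg inequality.

The individual devices are known, and our contribution is to combine them. The use of \eqref{formal2} under the hypotheses below is the idea of \cite{DEF}. Discrete mobilities adapted to an entropy come from the numerical analysis of thin films \cite{GR,ZB}. The logarithmic mean, which we use, is central to \cite{Ma,Mi}. It was applied to cross-diffusion in \cite{CG,JZ}, and to a degenerate Cahn--Hilliard system in \cite{CN}, where a small extra term also ensures positivity. Face averages and discrete translation estimates are standard finite volume tools \cite{EGH}, and compactness by mollification is a standard substitute for the Aubin--Lions lemma \cite{Mo}. Identifying a degenerate flux only on the positivity set goes back at least to \cite{BF}. For a single species, the factorisation of the flux and the control of moments by the dissipation also appear in the recent paper \cite{CGW}.

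\medskip
Our assumptions on $A$ are two of the three made in \cite{DEF}, and we keep their labels.
\begin{itemize}
\item[(D1)] $A(r)=B(r_1^{m_1/2},r_2^{m_2/2})$, where $m_1,m_2>1$ and $B\in C^2([0,\infty)^2)$ is nonnegative, with $B(0)=0$ and $\nabla B(0)=0$.
\item[(D3)] There is $c_0>0$ such that
\[
\langle D^2A(r)v,v\rangle\ge c_0\big(r_1^{m_1-2}v_1^2+r_2^{m_2-2}v_2^2\big)\qquad\text{for all } r\in(0,\infty)^2,\ v\in\R^2 .
\]
\end{itemize}
On the potentials we make one assumption.
\begin{itemize}
\item[(W)] There is $L>0$ such that each $W\in\{H_1,H_2,K_1,K_2\}$ is locally Lipschitz, with $|\nabla W(x)|\le L(1+|x|)$ a.e.\ and $\Delta W\le L$ in the sense of distributions.
\end{itemize}

\begin{rem}\label{rem:hyp}
These conditions follow from the hypotheses of \cite{DEF}. There, $H_i\in C(\Rd)\cap C^1(\Rd\setminus\{0\})$ has a gradient of linear growth by (HK1) and (H1), $K_i$ is Lipschitz by (K1), and the bound on the Laplacians is (HK2). We do not need $H_i$ to be even, $\nabla K_i$ to be Lipschitz, or the potentials to have a subquadratic lower bound. Nor do we need (D2), a polynomial upper bound on $D^2B$; for example, $A(r)=r_1^2+r_2^2+e^{r_1+r_2}-1-r_1-r_2$ is allowed. In \cite{DEF}, the inequality in (D3) is also described as uniform convexity of $B$. The two properties agree for $m_1=m_2=2$ but not in general, and it is the inequality that is used, both there and here.
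\end{rem}

Section \ref{sec:pre} collects a few elementary facts. Section \ref{sec:ex} contains the main result, Theorem \ref{main}, and its proof. The appendix, which the proof does not use, discusses the notion of solution.

\section{Preliminaries on step functions}\label{sec:pre}

We write $\Ptwo$ for the probability measures with finite second moment, identify measures with their densities, and set $\Omega_T=(0,T)\times\Rd$.

For an integer $n\ge2$, let $h=1/n$ and divide $Q=[-n,n)^d$ into half-open cubes of side $h$, called cells. Let $X$ be the finite-dimensional space of functions that are constant on each cell and vanish outside $Q$. Let $\Pi$ be the projection onto $X$ given by cell averages. Nonlinear functions of elements of $X$ are computed on $Q$ and extended by zero.

Let $f\in X$ and let $b$ be a continuous vector field. For $\ell=1,\dots,d$ and $x\in Q_\ell:=Q\cap(Q-he_\ell)$, set
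\begin{gather*}
D_\ell f(x)=\frac{f(x+he_\ell)-f(x)}{h},\qquad
\theta_\ell(f)(x)=\int_0^1f(x)^{1-s}f(x+he_\ell)^s\,ds\quad(\text{if $f>0$ on $Q$}),\\
\bar b_\ell(x)=\text{the average of $b_\ell$ over the face between the cells of $x$ and $x+he_\ell$}.
\end{gather*}
All three are set to zero outside $Q_\ell$. We regard $Df$ and $\bar b$ as vectors and $\theta(f)$ as a diagonal matrix. On $Q_\ell$, the number $\theta_\ell(f)(x)$ is the logarithmic mean of $f(x)$ and $f(x+he_\ell)$. It lies between these two values, and evaluating the integral gives the chain rule
\begin{equation}\label{chain}
\theta(f)\,D\log f=Df .
\end{equation}
If $b$ is locally Lipschitz, the divergence theorem on each cell gives
\begin{equation}\label{gauss}
-\int Df\cdot\bar b=\int_Qf\dive b-\int_{\partial Q}f\,b\cdot\nu ,
\end{equation}
where $\nu$ is the outer normal and the trace of $f$ is taken from inside $Q$. We also have
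\begin{equation}\label{transl}
\|f(\cdot+z)-f\|_{L^2(Q\cap(Q-z))}\le d\,(|z|+h)\,\|Df\|_{L^2},\qquad z\in\Rd .
\end{equation}
Indeed, if $s>0$ and $x,x+se_\ell\in Q$, then $|f(x+se_\ell)-f(x)|\le h\sum_{0\le k<\lceil s/h\rceil}|D_\ell f(x+khe_\ell)|$; take $L^2$ norms and move one coordinate at a time. Finally, for $\varphi\in C_c^\infty(\Rd)$ we have $|D_\ell\Pi\varphi|\le\|\nabla\varphi\|_\infty$, and $D\Pi\varphi\to\nabla\varphi$ uniformly as $n\to\infty$, with supports in a fixed ball.

We now record what the assumptions give. By (W), for any pair $\bm f=(f_1,f_2)$ with $(1+|y|)\bm f\in L^1$,
\begin{equation}\label{drift}
|b_i[\bm f](x)|\le L\int(1+|x|+|y|)\,\big(|f_1(y)|+|f_2(y)|\big)\,dy .
\end{equation}
Applying this to $\bm f(\cdot+z)-\bm f$ shows that $b_i[\bm f]$ is continuous, and that it is locally Lipschitz when $\bm f\in X^2$.

\begin{lem}\label{lem:A}
The function $A$ is convex on $[0,\infty)^2$, and there is $c>0$ such that, for $r,s\in(0,\infty)^2$,
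\[
A(r)\ge c\sum_ir_i^{m_i},\qquad
(\nabla A(r)-\nabla A(s))\cdot(r-s)\ge c\sum_i\big|r_i^{m_i/2}-s_i^{m_i/2}\big|^2 .
\]
\end{lem}

\begin{proof}
Convexity follows from (D3) and continuity. The function $g(t)=A(tr)$ is convex and nonnegative with $g(0)=0$, so $g'\ge0$. Integrating $g''(t)\ge c_0\sum_it^{m_i-2}r_i^{m_i}$ twice gives the first bound. By (D3), the left side of the second is at least
\[
c_0\sum_i\frac4{m_i^2}\int_0^1\Big|\frac{d}{dt}\big(s_i+t(r_i-s_i)\big)^{m_i/2}\Big|^2dt,
\]
and the Cauchy--Schwarz inequality concludes.
\end{proof}

\section{Existence of solutions}\label{sec:ex}

Throughout, $\eta_i=\rho_i^{m_i/2}$ and $\eeta=(\eta_1,\eta_2)$. Where $\rho_i>0$ we have $A_{\rho_i}(\rrho)=a_i(\eeta)$, and by (D1) the function
\[
a_i(\xi)=\tfrac{m_i}{2}\,\xi_i^{1-2/m_i}\,\partial_iB(\xi)\quad\text{is of class $C^1$ on}\quad U_i=\{\xi\in[0,\infty)^2:\xi_i>0\}.
\]
So, when $\eeta$ is weakly differentiable in $x$, the gradient in \eqref{sys} is given $\rho_i$-a.e.\ by the chain rule:
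\begin{equation}\label{gradA}
\nabla A_{\rho_i}=\sum_j\partial_ja_i(\eeta)\,\nabla\eta_j\qquad\text{on }\{\rho_i>0\}.
\end{equation}
Its products with $\rho_i$ and $\sqrt{\rho_i}$ are zero on $\{\rho_i=0\}$.

\begin{defn}\label{def}
A weak solution to \eqref{sys} is a narrowly continuous curve $\rrho:[0,\infty)\to\Ptwo^2$ such that, for $i=1,2$ and every $T>0$:
\begin{itemize}
\item[(i)] $\rho_i\in L^\alpha(\Omega_T)$ for all $1<\alpha<M_i:=m_i(d+2)/d$;
\item[(ii)] $\nabla\rho_i^{m_i/2}\in L^2(\Omega_T)$;
\item[(iii)] $J_i:=\rho_i(\nabla A_{\rho_i}+b_i[\rrho])\in L^1(\Omega_T)$, the maps $t\mapsto\int\varphi\rho_i(t)$ with $\varphi\in C_c^\infty(\Rd)$ are absolutely continuous on $[0,T]$, and for a.e.\ $t$ and all such $\varphi$,
\[
\frac{d}{dt}\int\varphi\,\rho_i(t)=-\int J_i(t)\cdot\nabla\varphi .
\]
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Assume (D1), (D3) and (W). Let $\rrho_0=(\rho_{1,0},\rho_{2,0})\in\Ptwo^2$ be a pair of densities with $\int A(\rrho_0)<\infty$. Then \eqref{sys} has a weak solution with $\rrho(0)=\rrho_0$. Moreover, $\rho_i\in L^{M_i}(\Omega_T)$ and $\sqrt{\rho_i}\,\nabla A_{\rho_i}\in L^2(\Omega_T)$ for every $T>0$.
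\end{thm}

\begin{rem}\label{rem:compare}
This contains \cite[Theorem 3.1]{DEF}. The structural hypotheses were compared in Remark \ref{rem:hyp}. The interaction energies are finite on $\Ptwo^2$, so the finite energy condition of \cite{DEF} is exactly our condition on $\rrho_0$. If $H_i$ is even, exchanging $x$ and $y$ turns $\int\rho_i\,(\nabla H_i*\rho_i)\cdot\nabla\varphi$ into the symmetrised expression used there,
\[
\frac12\iint\nabla H_i(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\,\rho_i(x)\rho_i(y)\,dx\,dy .
\]
Condition (ii) is printed in \cite[Definition 3.1]{DEF} with the time interval $[0,+\infty)$. It has to be read on bounded intervals: this is what \cite[Theorem 3.2]{DEF} establishes, and with $[0,+\infty)$ the existence statement is false (Remark \ref{rem:global}).
\end{rem}

We now define the scheme. Fix $n\ge2$. To keep the densities positive, we add a small barrier to $A$ and lift the datum:
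\[
A^\ee(r)=A(r)+\frac{\ee^2}{r_1}+\frac{\ee^2}{r_2},\qquad \rho_i^n(0)=\Pi\rho_{i,0}+\ee\mathbf 1_Q .
\]
As $\ee\downarrow0$, the integral $\int_QA^\ee(\rrho^n(0))$ tends to $\int_QA(\Pi\rrho_0)$, which is at most $\int A(\rrho_0)$ by Jensen's inequality. We can therefore fix $\ee=\ee_n>0$ such that
\begin{equation}\label{eps}
\int_QA^\ee(\rrho^n(0))\le\int A(\rrho_0)+1,\qquad \ee\int_Q(1+|x|^2)\le h .
\end{equation}
Then $\ee_n\to0$ and $\rrho^n(0)\to\rrho_0$ in $L^1$, with bounded second moments. We look for $\rrho^n(t)\in X^2$, positive on $Q$, such that
\begin{equation}\label{scheme}
\int\psi\,\partial_t\rho_i^n=-\int\theta_i^n\big(D\mu_i^n+\bar b_i^n\big)\cdot D\psi\qquad\text{for all }\psi\in X,\ i=1,2,
\end{equation}
where
\[
\theta_i^n=\theta(\rho_i^n),\qquad\mu_i^n=A^\ee_{\rho_i}(\rrho^n),\qquad b_i^n=b_i[\rrho^n].
\]
This is an ODE for the cell values, with a $C^1$ right-hand side on the open set where they are all positive. It has a maximal solution, which is global unless it leaves every compact subset of that set in finite time.

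The rest of the section proves Theorem \ref{main}. Constants $C$ may depend on the data and on $T$, but never on $n$.

\subsection{Weak convergence of the scheme}

We begin with the discrete form of \eqref{formal1}. Set
\[
E(t)=\int_QA^\ee(\rrho^n)+\sum_i\int(1+|x|^2)\rho_i^n,\qquad
F_i^n=\sqrt{\theta_i^n}\,D\mu_i^n,\qquad G_i^n=\sqrt{\theta_i^n}\,\bar b_i^n .
\]

\begin{prop}\label{prop:energy}
The solution of \eqref{scheme} is global and conserves the mass of each species. For every $T>0$,
\begin{equation}\label{energy}
\sup_{[0,T]}E+\sum_i\iint_{\Omega_T}\big(|F_i^n|^2+|G_i^n|^2\big)\le C .
\end{equation}
\end{prop}

\begin{proof}
The choice $\psi=\mathbf 1_Q$ shows that the masses are constant, hence at most $2$. Let $w=\Pi(1+|x|^2)$ and $V_i^n=\sqrt{\theta_i^n}\,Dw$. The choice $\psi=\mu_i^n+w$ gives
\[
E'=-\sum_i\int(F_i^n+G_i^n)\cdot(F_i^n+V_i^n)\le\frac12\sum_i\int\big(|G_i^n|^2+|V_i^n|^2-|F_i^n|^2\big),
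\]
because $2(F+G)\cdot(F+V)=|F+G+V|^2+|F|^2-|G|^2-|V|^2$. We have $|Dw|\le C(1+|x|)$, and $|\bar b_i^n|^2\le C(1+|x|^2+E)$ by \eqref{drift} and Cauchy--Schwarz. Since $\theta_\ell(\rho_i^n)\le\rho_i^n+\rho_i^n(\cdot+he_\ell)$,
\[
\int\big(|G_i^n|^2+|V_i^n|^2\big)\le C\int(1+|x|^2+E)\,\rho_i^n\le CE .
\]
By \eqref{eps}, $E(0)\le C$, so Gronwall's lemma gives \eqref{energy} as long as the solution exists. Each cell value $r$ of $\rho_i^n$ satisfies $h^dr\le2$ and $h^d\ee^2/r\le E$. On bounded time intervals the solution thus stays in a compact set of positive states, so it is global.
\end{proof}

\begin{cor}\label{cor:weak}
There is a narrowly continuous curve $\rrho:[0,\infty)\to\Ptwo^2$ with $\rrho(0)=\rrho_0$ such that, along a subsequence, $\rho_i^n(t)\rightharpoonup\rho_i(t)$ in $L^{m_i}(\Rd)$ for every $t\ge0$. The $L^{m_i}$ norms and second moments of $\rho_i^n(t)$ and $\rho_i(t)$ are at most $C$ on $[0,T]$.
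\end{cor}

\begin{proof}
The bounds on $\rho_i^n$ follow from \eqref{energy} and Lemma \ref{lem:A}. For $\varphi\in C_c^\infty(\Rd)$, the choice $\psi=\Pi\varphi$ gives
\begin{equation}\label{weakn}
\int\varphi\,\rho_i^n(t)-\int\varphi\,\rho_i^n(s)=-\int_s^t\!\!\int\sqrt{\theta_i^n}\,(F_i^n+G_i^n)\cdot D\Pi\varphi .
\end{equation}
By \eqref{energy} and Cauchy--Schwarz, this is at most $C\|\nabla\varphi\|_\infty|t-s|^{1/2}$ in absolute value for $s,t\le T$. Apply the Arzel\`a--Ascoli theorem and a diagonal argument over $T\in\mathbb N$ and a countable set of $\varphi$ that is dense in the dual of $L^{m_i}$. This gives weak convergence at every time. The bounds and the H\"older estimate pass to the limit. The masses tend to $1$, and the moment bound prevents any loss of mass at infinity, so $\rho_i(t)\in\Ptwo$. The H\"older estimate then gives narrow continuity.
\end{proof}

The curve $\rrho$ is now fixed, and we check Definition \ref{def} for an arbitrary $T>0$. Further subsequences are taken without relabelling.

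\subsection{Entropy dissipation}

Next comes the discrete form of \eqref{formal2}. Write $\eta_i^n=(\rho_i^n)^{m_i/2}$.

\begin{prop}\label{prop:entropy}
We have $\|D\eta_i^n\|_{L^2(\Omega_T)}\le C$ for $i=1,2$.
\end{prop}

\begin{proof}
Take $\psi=1+\log\rho_i^n$ in \eqref{scheme}. By \eqref{chain} and \eqref{gauss},
\[
\frac{d}{dt}\sum_i\int_Q\rho_i^n\log\rho_i^n+\int\sum_iD\rho_i^n\cdot D\mu_i^n
=\sum_i\Big(\int_Q\rho_i^n\dive b_i^n-\int_{\partial Q}\rho_i^n\,b_i^n\cdot\nu\Big).
\]
Lemma \ref{lem:A} and the convexity of the barrier give $\sum_iD\rho_i^n\cdot D\mu_i^n\ge c\sum_i|D\eta_i^n|^2$. By (W), $\dive b_i^n\le4L$. On $\partial Q$ we have $|b_i^n|\le Cn$ by \eqref{drift}. The cells touching $\partial Q$ lie in $\{|x|\ge n/2\}$, so the moment bound yields
\[
\int_{\partial Q}\rho_i^n\le\frac{2d}{h}\int_{|x|\ge n/2}\rho_i^n\le\frac{C}{hn^2}=\frac Cn .
\]
Hence the right-hand side of the identity is at most $C$. Finally, $|\int_Q\rho_i^n\log\rho_i^n|\le C$ on $[0,T]$, by Corollary \ref{cor:weak} and the inequalities
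\[
-|x|^2r-e^{-|x|^2}\le r\log r\le\frac{r^{m_i}}{m_i-1},\qquad r>0 .
\]
It remains to integrate in time.
\end{proof}

\begin{cor}\label{cor:strong}
We have $(1+|x|)(\rho_i^n-\rho_i)\to0$ in $L^1(\Omega_T)$ and $D\eta_i^n\rightharpoonup\nabla\eta_i$ in $L^2(\Omega_T)$. Moreover $\rho_i\in L^{M_i}(\Omega_T)$. In particular, (i) and (ii) hold.
\end{cor}

\begin{proof}
Let $R\ge1$ and $\Omega_{T,R}=(0,T)\times\{|x|<R\}$. Since $m_i\ge1$,
\[
|r-s|\le(\sqrt r+\sqrt s)\,\big|r^{m_i/2}-s^{m_i/2}\big|^{1/m_i},\qquad r,s\ge0 .
\]
For $|z|\le1$ and $n>R+1$, H\"older's inequality, the mass bound, \eqref{transl} and Proposition \ref{prop:entropy} therefore give
\[
\|\rho_i^n(\cdot+z)-\rho_i^n\|_{L^1(\Omega_{T,R})}\le C_R\|\eta_i^n(\cdot+z)-\eta_i^n\|_{L^2(\Omega_{T,R})}^{1/m_i}\le C_R(|z|+h)^{1/m_i}.
\]
Let $\omega_\delta$ be a standard mollifier in $x$ of radius $\delta\le1$. By Corollary \ref{cor:weak}, $\omega_\delta*\rho_i^n\to\omega_\delta*\rho_i$ pointwise and boundedly. Hence
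\[
\limsup_{n\to\infty}\|\rho_i^n-\rho_i\|_{L^1(\Omega_{T,R})}\le C_R\,\delta^{1/m_i}+\|\omega_\delta*\rho_i-\rho_i\|_{L^1(\Omega_T)},
\]
and the right side vanishes as $\delta\to0$. The moment bound gives $\int_{|x|\ge R}(1+|x|)(\rho_i^n+\rho_i)\le C/R$, and the first claim follows.

We may now assume that $\eta_i^n\to\eta_i$ a.e. This sequence is bounded in $L^2(\Omega_T)$, so it also converges weakly there. Moving the difference quotient onto a test function shows that $D\eta_i^n\to\nabla\eta_i$ in distributions, and hence weakly in $L^2(\Omega_T)$ by Proposition \ref{prop:entropy}. Thus $\eta_i\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The Gagliardo--Nirenberg inequality
\[
\int|u|^{2+4/d}\le C_d\,\|\nabla u\|_{L^2}^2\|u\|_{L^2}^{4/d},\qquad u\in H^1(\Rd),
\]
applied to $\eta_i(t)$ gives $\rho_i\in L^{M_i}(\Omega_T)$. As $\rho_i\in L^1(\Omega_T)$, (i) follows.
\end{proof}

\subsection{Consistency of the scheme: identification of the flux}

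\begin{proof}[Proof of Theorem \ref{main}]
It remains to pass to the limit in \eqref{weakn}. Fix a species $i$ and a direction $\ell$. Write $\theta^n=\theta_\ell(\rho_i^n)$, and let $F^n$ be the $\ell$-th component of $F_i^n$.

\smallskip\noindent
\textbf{Step 1: the mobility.} By Corollary \ref{cor:strong} and the continuity of translations in $L^1$, both $\rrho^n$ and $\rrho^n(\cdot+he_\ell)$ converge to $\rrho$ in $L^1(\Omega_T)$, and we may assume that they converge a.e. On $Q_\ell$, the function $\theta^n$ lies between $\rho_i^n$ and $\rho_i^n(\cdot+he_\ell)$, and elsewhere it vanishes. The sets $Q_\ell$ exhaust $\Rd$, so $\theta^n\to\rho_i$ a.e.\ and in $L^1(\Omega_T)$. In particular, $\sqrt{\theta^n}\to\sqrt{\rho_i}$ in $L^2(\Omega_T)$.

\smallskip\noindent
\textbf{Step 2: the drift.} By Corollary \ref{cor:strong} and \eqref{drift}, we may assume that $b_i^n(t)\to b_i[\rrho(t)]$ locally uniformly for a.e.\ $t$. The limit is continuous in $x$, so the face averages $\bar b_i^n$ also converge to $b_i[\rrho]$ a.e. They are bounded by $C(1+|x|)$. By Step 1 and dominated convergence,
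\[
\sqrt{\theta_i^n}\,G_i^n=\theta_i^n\bar b_i^n\to\rho_i\,b_i[\rrho]\qquad\text{in $L^1(\Omega_{T,R})$ for every $R$}.
\]

\smallskip\noindent
\textbf{Step 3: the diffusive flux.} By \eqref{energy}, we may assume that $F^n\rightharpoonup F$ in $L^2(\Omega_T)$. By Step 1,
\begin{equation}\label{flux}
\sqrt{\theta^n}\,F^n\rightharpoonup\sqrt{\rho_i}\,F\qquad\text{in }L^1(\Omega_T),
\end{equation}
so we only need to identify $F$ on $\{\rho_i>0\}$. On $Q$ we have $\mu_i^n=a_i^n(\eeta^n)$, where $a_i^n(\xi)=a_i(\xi)-\ee_n^2\,\xi_i^{-4/m_i}$. For $x\in Q_\ell$, the fundamental theorem of calculus gives
\[
F^n=\sum_jg_j^n\,D_\ell\eta_j^n,\qquad
g_j^n=\sqrt{\theta^n}\int_0^1\partial_ja_i^n\big((1-s)\,\eeta^n(t,x)+s\,\eeta^n(t,x+he_\ell)\big)\,ds .
\]
At a.e.\ point of $\{\rho_i>0\}$, both ends of this segment converge to $\eeta(t,x)\in U_i$. The set $U_i$ is relatively open in $[0,\infty)^2$, and $\partial_ja_i^n$ converges locally uniformly on it to the continuous function $\partial_ja_i$. Hence
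\[
g_j^n\to g_j:=\sqrt{\rho_i}\,\partial_ja_i(\eeta)\qquad\text{a.e.\ on }\{\rho_i>0\}.
\]
By Egorov's theorem, $\{\rho_i>0\}\cap\Omega_T$ is, up to a null set, a countable union of bounded sets $S$ on which $g_1,g_2$ are bounded and this convergence is uniform. On each $S$, Corollary \ref{cor:strong} gives $F^n\rightharpoonup\sum_jg_j\,\partial_\ell\eta_j$ in $L^2(S)$. In view of \eqref{gradA},
\[
F=\sqrt{\rho_i}\,\partial_\ell A_{\rho_i}\qquad\text{a.e.\ on }\{\rho_i>0\}.
\]
Thus $\sqrt{\rho_i}\,\nabla A_{\rho_i}\in L^2(\Omega_T)$, and the limit in \eqref{flux} is $\rho_i\,\partial_\ell A_{\rho_i}$.

\smallskip\noindent
\textbf{Step 4: conclusion.} By Step 3, \eqref{drift} and the moment bound, $J_i\in L^1(\Omega_T)$. Recall that $D\Pi\varphi\to\nabla\varphi$ uniformly, with supports in a fixed ball. Corollary \ref{cor:weak} and Steps 2 and 3 turn \eqref{weakn} into
\[
\int\varphi\,\rho_i(t)-\int\varphi\,\rho_{i,0}=-\int_0^t\!\!\int J_i\cdot\nabla\varphi\qquad\text{for all }t\in[0,T],\ \varphi\in C_c^\infty(\Rd).
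\]
We can differentiate at every Lebesgue point of $t\mapsto J_i(t)\in L^1(\Rd;\Rd)$. These points have full measure and do not depend on $\varphi$, which proves (iii).
\end{proof}

\appendix
\section{On the notion of solution}

\begin{rem}[Condition (ii) cannot be required with $T=\infty$]\label{rem:global}
Take $d=1$, $m_i=2$, $A(r)=(r_1^2+r_2^2)/2$, $K_i=0$ and $H_i=H$ with $H(x)=\sqrt{1+x^2}-1$. All hypotheses of \cite{DEF} hold. Let $\rho$ be a component of any weak solution. The inequalities of Nash and Young give
\[
\int\rho^2\le C\|\partial_x\rho\|_{L^2}^{2/3}\le\frac18+C\|\partial_x\rho\|_{L^2}^2,
\]
with absolute constants. The flux is integrable, so testing with cut-offs of $\sqrt{1+x^2}$ bounds the first moment locally in time. Now test with $R^2\chi(x/R)$, where $\chi\in C_c^\infty(\R)$ equals $x^2$ near $0$, and let $R\to\infty$. Dominated convergence gives, in time-integrated form,
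\[
\frac{d}{dt}\int x^2\rho=\int\rho^2-\iint(x-y)H'(x-y)\,\rho(x)\rho(y)\le2\int\rho^2-\frac12 .
\]
Here we used $zH'(z)\ge\frac12\mathbf 1_{\{|z|\ge1\}}$ and $\iint_{|x-y|<1}\rho(x)\rho(y)\le2\int\rho^2$. Therefore
\[
\frac T4\le\int x^2\rho(0)+2C\int_0^T\|\partial_x\rho\|_{L^2}^2\,dt\qquad\text{for all }T>0,
\]
and $\partial_x\rho\notin L^2((0,\infty)\times\R)$, whatever the initial datum.
\end{rem}

\begin{rem}[The diffusion term integrated by parts]
The proof in \cite{DEF} passes through a second expression for the diffusion term. It agrees with \eqref{gradA} whenever it is defined. Take $i=1$ and let $p(\xi)=\frac{m_1}2\xi_1\partial_1B(\xi)-B(\xi)$, so that $p\in C^1([0,\infty)^2)$ and $p(\eeta)=\rho_1A_{\rho_1}-A$. Differentiating $a_1$, and using $\nabla\eta_1=0$ a.e.\ on $\{\rho_1=0\}$, we find
\[
\rho_1\nabla A_{\rho_1}=\sum_j\partial_jp(\eeta)\nabla\eta_j+\partial_2B(\eeta)\nabla\eta_2\qquad\text{a.e.}
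\]
Suppose that $p(\eeta)$ and $\partial_2B(\eeta)\nabla\eta_2$ are locally integrable. For a.e.\ $t$, the function $p(\eeta)$ is then locally absolutely continuous on almost every coordinate line, with locally integrable derivatives. It therefore belongs to $W^{1,1}_{\rm loc}(\Rd)$, and
\[
-\int\rho_1\nabla A_{\rho_1}\cdot\nabla\varphi=\int(\rho_1A_{\rho_1}-A)\,\Delta\varphi-\int\partial_2B(\eeta)\,\nabla\eta_2\cdot\nabla\varphi .
\]
\end{rem}

\end{document}
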